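\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Barnes Beta Distributions of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Barnes beta distribution $\beta_{M,N}$, whose Mellin transform is an $N$-fold ratio of multiple gamma functions of order $M$, is known to exist for $M\leq N+1$. We determine all the types $(M,N)$ that occur for real parameters: every type occurs except $N=0$, $M\equiv 2,3\pmod 4$. For $M\geq N+2$ a sign condition on the parameters is necessary, and on an open dense set it is sufficient for a suitable shift $b_0$. The logarithms of the new distributions are not infinitely divisible. For all real parameters we give an explicit criterion for existence up to a lognormal factor. For an arbitrary product of ratios of multiple gamma functions with real parameters, we give a necessary and sufficient condition for some power of it to be the Mellin transform of a probability distribution, and we determine all the large real powers that are.
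\end{abstract}

When is a product of ratios of Barnes multiple gamma functions the Mellin transform ${\bf E}[\beta^q]$ of a positive random variable? Ostrovsky \cite{O13} introduced a family of such products, $\eta_{M,N}(q\,|\,a,b)$, with positive parameters $a=(a_1,\dots,a_M)$ and $b=(b_0,\dots,b_N)$. His main theorem states that for $M\leq N$ they are Mellin transforms of distributions $\beta_{M,N}$ with infinitely divisible logarithm. He added the case $M=N+1$ in \cite{O16}. Both proofs exhibit a L\'evy measure. They cannot go further, since the candidate L\'evy density behaves like $t^{N-M-1}$ at the origin.

However, a Mellin transform need not converge in a half-plane. The classical Cauchy--Saalsch\"utz formula
\begin{equation}\nonumber
\frac{\Gamma(q+b_0)}{\Gamma(b_0)}=\int_0^\infty x^q\,\frac{x^{b_0-1}(e^{-x}-1)}{\Gamma(b_0)}\,dx,\qquad -1<b_0<0,\quad -1<\Re(q)+b_0<0,
\end{equation}
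attaches a probability distribution to the strip between two poles of Euler's function.

Our main result is that such strips carry Barnes beta distributions with $M-N$ arbitrarily large. If $b_1,\dots,b_N$ are kept positive and $b_0$ is real, the types that occur are exactly those with $M\leq N+1$ or $M-N\equiv0,1\pmod 4$. If the $b_j$ may have either sign, every type with $N\geq1$ occurs. We also prove two criteria that cover all real parameters. One decides existence up to a lognormal factor. The other decides existence up to a power and applies to every product of ratios of multiple gamma functions. It shows what remains of infinite divisibility in general: in the absence of an atom, all sufficiently large real convolution powers of $\log\beta$ exist.

These results relate to three lines of work. The first is the theory of Barnes beta distributions \cite{O13}, \cite{O16}, surveyed in \cite{O18}. Parameters with $b_1b_2>0$ were allowed for type $(2,2)$ in \cite{OIMRN}. Related double gamma ratios occur in the study of stable processes \cite{Kuz}, \cite{LS}, and their inverse Mellin transforms are studied in \cite{KK}. To our knowledge, no distribution of a type $M\geq N+2$ has been constructed before.

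The second is the theory of moments of Gamma type \cite{Janson}, in which only Euler's function appears. Criteria based on infinite divisibility are given in \cite{KP}. Kadankova, Simon and Wang \cite{KSW} showed that the exact existence problem for four gamma factors already involves the Askey--Szeg\H{o} problem on integrals of Bessel functions. This is the reason to look for criteria that hold up to a factor or a power.

The third is the positivity of the coefficients of high powers of a polynomial, studied by Handelman \cite{Han}, De Angelis \cite{DeA}, Bergweiler and Eremenko \cite{BE}, and Michelen and Sahasrabudhe \cite{MS}. Our theorem on powers is a continuous counterpart of these results. We take from \cite{DeA} and \cite{BE} the idea of combining a strict ridge inequality with the saddle point method. The additional difficulties here are the unbounded contours and the poles on the boundary of the strip, and they lead to a second condition.

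Our main tool, as in \cite{O13}, is the asymptotic expansion of Ruijsenaars \cite{Ruij}. The growth restrictions in a half-plane come from an argument of Marcinkiewicz type. Kamynin \cite{Kam} proved the general result that a zero-free ridge function of finite order in a half-plane has order at most three. Since we need meromorphic continuation, we work with Barnes functions and not with the whole Ruijsenaars class.

Section 1 reviews multiple gamma functions. Section 2 states the results, and Section 3 gives examples. The proofs are in Section 4, and Section 5 concludes.

\section{Review of Multiple Gamma Functions}

By a \emph{kernel} we mean a finite real linear combination $k(t)$ of functions $e^{-st}\prod_i(1-e^{-a_it})^{-1}$, with $s\in\mathbb R$ and $a_i>0$, that is bounded on $\Re(t)\geq1$. Let $\sum_jk_jt^j$ be its Laurent series at $0$. Following \cite{Ruij}, put
\begin{equation}\label{Ldef}
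L[k](w)=\partial_z\Big|_{z=0}\,\frac1{\Gamma(z)}\int_0^\infty t^{z-1}e^{-wt}k(t)\,dt,\qquad \Re(w)>0,
\end{equation}
where the integral is continued analytically in $z$. The multiple gamma function \cite{Barnes} is $\Gamma_M(w\,|\,a)=\exp L[k](w)$ with $k(t)=\prod_{i=1}^M(1-e^{-a_it})^{-1}$. It is meromorphic and has no zeros. Its poles, counted with multiplicity, are the points $-\sum_i n_ia_i$ with integers $n_i\geq0$. From \eqref{Ldef} we have
\begin{align}
L[k]^{(n)}(w)&=(-1)^n\int_0^\infty t^{n-1}e^{-wt}k(t)\,dt\quad\text{whenever the integral converges},\label{Lder}\\
L[k(\tau\,\cdot)](\tau w)&=L[k](w)-\log\tau\sum_{j\geq0}k_{-j}\frac{(-w)^j}{j!},\qquad\tau>0.\label{Lscale}
\end{align}

\begin{theorem}[Ruijsenaars]\label{Stirling}
Let $n\geq0$, $\varepsilon>0$ and $H_j=\sum_{l=1}^j1/l$. As $w\to\infty$ with $|\arg w|\leq\pi-\varepsilon$,
\begin{equation}\label{asym}
L[k](w)=\sum_{j\geq0}k_{-j}\frac{(-w)^j}{j!}(H_j-\log w)+\sum_{j=1}^n(j-1)!\,k_jw^{-j}+O(w^{-n-1}).
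\end{equation}
\end{theorem}

The remainder equals $\int_0^\infty e^{-wt}\bigl(k(t)-\sum_{j\leq n}k_jt^j\bigr)dt/t$, and it is estimated by rotating the ray of integration. This also shows that the estimate is locally uniform in the parameters $a_i>0$ and $s\geq0$ of the kernel. By Cauchy's estimates, the expansion may be differentiated.

We call a function $\eta$ a \emph{Mellin transform} if $\eta(iy)={\bf E}[\beta^{iy}]$, $y\in\mathbb R$, for a random variable $\beta$ on $(0,\infty)$. Suppose that such an $\eta$ is holomorphic in a vertical strip containing $0$. Then $\eta(q)={\bf E}[\beta^q]$ throughout the strip, with absolute convergence \cite[Section 7.1]{Luk}. In particular, it satisfies the \emph{ridge inequality} $|\eta(x+iy)|\leq\eta(x)$ there.

\section{Barnes Beta Distributions with Real Parameters}

Let $M,N\geq0$, let $a_1,\dots,a_M>0$, and let $b_1,\dots,b_N$ be non-zero real numbers. Write $b_S=\sum_{j\in S}b_j$ and
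\begin{equation}
W(w)=\prod_{S\subset\{1,\dots,N\}}\Gamma_M(w+b_S\,|\,a)^{(-1)^{|S|}}.
\end{equation}

\begin{definition}
For real $b_0$ that is neither a zero nor a pole of $W$, let
\[
\eta_{M,N}(q\,|\,a,b)=W(q+b_0)/W(b_0).
\]
We say that $\beta_{M,N}(a,b)$ \emph{exists} if this function is a Mellin transform.
\end{definition}

For positive parameters this is the definition of \cite{O13}. Put
\[
d=M-N,\qquad \gamma=\frac{b_1\cdots b_N}{a_1\cdots a_M},\qquad b_*=b_0+\sum_{j=1}^N\min(b_j,0).
\]
The identity $1-e^{bt}=-e^{bt}(1-e^{-bt})$ gives
\begin{equation}\label{flip}
W(q+b_0)=\exp L[k](q+b_*),\qquad k(t)=\operatorname{sgn}(\gamma)\frac{\prod_{j=1}^N(1-e^{-|b_j|t})}{\prod_{i=1}^M(1-e^{-a_it})}=\gamma t^{-d}+\cdots.
\end{equation}
The order of the pole of $\eta_{M,N}$ at $-b_*-\omega$ is the coefficient of $e^{-\omega t}$ in $k$, a negative order meaning a zero. The rightmost zero or pole is therefore $-b_*$, and it is a pole exactly when $\gamma>0$.

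Let $I=(\rho_-,\rho_+)$ be the largest real interval around $0$ that is free of zeros and poles. If $d\geq1$, then $k$ is unbounded at $0$, so there are infinitely many zeros or poles. In that case $I$ is bounded exactly when $b_*<0$.

\begin{theorem}[Existence]\label{main}
Let $M\geq N+2$.
\begin{enumerate}
\item[(i)] If $\beta_{M,N}(a,b)$ exists, then $b_*<0$ and
\begin{equation}\label{sign}
(-1)^{\lfloor (M-N)/2\rfloor}\,b_1\cdots b_N>0.
\end{equation}
Moreover, $\log\beta_{M,N}(a,b)$ has a density that extends to an entire function, and it is not infinitely divisible.
\item[(ii)] The set of all $(a,b_1,\dots,b_N)$ satisfying \eqref{sign} has an open dense subset, at each point of which $\beta_{M,N}(a,b)$ exists for all $b_0$ in a non-empty open interval.
\item[(iii)] If $N\geq1$, there are $(a,b_1,\dots,b_N)$ satisfying \eqref{sign} such that $\beta_{M,N}(a,b)$ exists for no $b_0$.
\end{enumerate}
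\end{theorem}

\begin{corollary}[Types]\label{types}
Let $M,N\geq0$.
\begin{enumerate}
\item[(i)] $\beta_{M,N}$ exists for some real parameters if and only if $N\geq1$ or $M\equiv0,1\pmod4$.
\item[(ii)] It exists for some parameters with $b_1,\dots,b_N>0$ if and only if $M\leq N+1$ or $M-N\equiv0,1\pmod 4$.
\item[(iii)] For given parameters with $b_*>0$, it exists if and only if $\gamma>0$ and $M\leq N+1$.
\end{enumerate}
\end{corollary}

Thus the range of \cite{O13} and \cite{O16} is optimal when all the parameters are positive. If a lognormal factor is allowed, existence can be decided for every choice of real parameters.

\begin{theorem}[Lognormal Factor]\label{lognormal}
Let $M,N\geq0$. The function $e^{vq^2/2}\eta_{M,N}(q\,|\,a,b)$ is a Mellin transform for some $v\geq0$ if and only if both of the following hold.
\begin{enumerate}
\item[(i)] Every finite endpoint of $I$ is a pole.
\item[(ii)] Either $M\leq N+1$, or else $b_*<0$ and \eqref{sign} holds.
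\end{enumerate}
\end{theorem}

For $M=N+2$ the lognormal factor can be absorbed into the parameters.

\begin{corollary}[Type $(N+2,N)$]\label{scale}
The distribution $\beta_{N+2,N}(\tau a,\tau b)$ exists for some $\tau>0$ if and only if $b_1\cdots b_N<0$ and $I$ is a bounded interval whose endpoints are poles. The set of such $\tau$ is then a half-line $[\tau_0,\infty)$ with $\tau_0>0$.
\end{corollary}

We now turn to arbitrary products.

\begin{definition}
A \emph{Barnes product} is a function
\[
\eta(q)=C\,e^{P(q)}\prod_{l=1}^n\Gamma_{M_l}\bigl(\alpha_lq+s_l\,|\,a^{(l)}\bigr)^{\pm1}
\]
that is holomorphic at $0$, satisfies $\eta(0)=1$, and is not of the form $e^{\kappa q}$. Here $P$ is a real polynomial, the numbers $\alpha_l\neq0$ and $s_l$ are real, and the periods are positive.
\end{definition}

Define $I=(\rho_-,\rho_+)$ as above. Let $\Phi$ be the logarithm of $\eta$ on $(\mathbb C\setminus\mathbb R)\cup I$ with $\Phi(0)=0$, and put
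\[
D(x,y)=\Phi(x)-\Re\Phi(x+iy),\qquad \Lambda=\{\lambda>0:\ e^{\lambda\Phi}\text{ is a Mellin transform}\}.
\]
Existence means $1\in\Lambda$, and infinite divisibility of the logarithm means $\Lambda=(0,\infty)$. By Theorem \ref{Stirling}, in closed subsectors of the upper half-plane,
\begin{equation}\label{expansion}
\Phi(q)=A(q)\log q+B(q)+e_1/q+O(q^{-2}),
\end{equation}
where $A$ is a real polynomial, $B$ is a complex polynomial, and $e_1$ is real. We call $\eta$ \emph{atomic} if $A=0$ and $B(q)=\kappa q+\phi+i\theta$ with real $\kappa,\phi,\theta$. For example, $\eta_{M,N}$ is atomic exactly when $M<N$.

\begin{theorem}[Powers]\label{powers}
For a Barnes product, $\Lambda\neq\emptyset$ if and only if the following two conditions hold.
\begin{enumerate}
\item[(C1)] $|\eta(x+iy)|<\eta(x)$ for all $x\in I$ and $y\neq0$.
\item[(C2)] If $\eta$ is not atomic, then for every bounded $J\subset I$,
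\[
\liminf_{y\to\infty}\ \inf_{x\in J}\ \frac{D(x,y)}{\log y}>0.
\]
If $\eta$ is atomic, then $\lim_{y\to\infty}D(x,y)>0$ for every $x\in I$.
\end{enumerate}
Suppose that they hold. If $\eta$ is not atomic, then $\Lambda$ contains a half-line. If $\eta$ is atomic, then every $\lambda\in\Lambda$ satisfies $\lambda\theta\in2\pi\mathbb Z$, and $\Lambda$ contains all sufficiently large $\lambda$ with this property.
\end{theorem}

\begin{corollary}[Eventual Divisibility]\label{eventual}
Let $M\geq N$. Some positive power of $\eta_{M,N}$ is a Mellin transform if and only if (C1) holds, and then all sufficiently large real powers are Mellin transforms. In particular, this conclusion holds whenever $\beta_{M,N}(a,b)$ exists.
\end{corollary}

\section{Examples}

\begin{example}
Let $a=(1-\delta,1+\delta,2,2)$. For all small $\delta>0$ there is a distribution with
\[
{\bf E}[\beta_{4,0}^q]=\frac{\Gamma_4(q-1\,|\,a)}{\Gamma_4(-1\,|\,a)},\qquad|\Re(q)|<\delta.
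\]
Indeed, the proof of Theorem \ref{main}(ii) applies to the double pole at $-1$ that is present when $\delta=0$. In contrast, $\Gamma_M(q+b_0\,|\,a)/\Gamma_M(b_0\,|\,a)$ is never a Mellin transform for $M=2,3$.
\end{example}

\begin{example}
Let $a=(4,5,5)$ and $b_1=-2$, so that $W(w)=\Gamma_3(w\,|\,a)/\Gamma_3(w-2\,|\,a)$. The numerator has poles at $0,-4,-5,-8,\dots$ and the denominator at $2,-2,-3,-6,\dots$. By Corollary \ref{scale}, $\beta_{3,1}(\tau a,\tau b)$ exists for $-5<b_0<-4$ and all large $\tau$.
\end{example}

\begin{example}
Let $\eta(q)=\Gamma_2(s\,|\,a)/\bigl((1+q)\Gamma_2(q+s\,|\,a)\bigr)$. For large $s$, \eqref{asym} gives $\Re(\log\Gamma_2)''(q+s\,|\,a)<0$ on $\Re(q)>-1$. Hence $D(x,y)\geq\frac12\log\bigl(1+y^2/(1+x)^2\bigr)$, and all large powers of $\eta$ are Mellin transforms on this half-plane. Their logarithms grow like $q^2\log q$, which is impossible for $\eta_{M,N}$ by Corollary \ref{types}(iii).
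\end{example}

\begin{example}\label{bessel}
The following product belongs to the family studied in \cite{KSW}. For $\varepsilon\geq0$, let
\[
\eta(q)=\Gamma(1+q)\Gamma(1-q)\,\frac{\Gamma(2+\varepsilon)^2}{\Gamma(2+\varepsilon+q)^2},\qquad I=(-1,1).
\]
For $y\neq0$, the function $\chi(s)=\log|\Gamma(s)/\Gamma(s+iy)|=\frac12\sum_{n\geq0}\log\bigl(1+y^2/(s+n)^2\bigr)$ is convex and strictly decreasing. Therefore
\[
D(x,y)=\chi(1+x)+\chi(1-x)-2\chi(2+\varepsilon+x)>2\chi(1)-2\chi(1+\varepsilon)\geq0,
\]
and (C1) always holds. As $y\to\infty$, the lower bound is $2\varepsilon\log y+O(1)$, while $D(x,y)=2(1+x+\varepsilon)\log y+O(1)$ for fixed $x$. So (C2) holds, and $\Lambda\neq\emptyset$, exactly when $\varepsilon>0$. Since $\partial_y^2\Im\Phi\sim-2/y$, Lemma \ref{vdC} below gives $\Lambda\subset[1/(4\varepsilon),\infty)$ on letting $x\to-1$. Thus (C2) cannot be omitted, and no universal power works in Theorem \ref{powers}.
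\end{example}

\section{Proofs}

The letters $c,C$ denote positive constants that may change from line to line. We begin with four lemmas.

\begin{lemma}\label{vertical}
Let $d\geq0$. As $y\to+\infty$, uniformly for bounded $x$ and locally uniformly in $(a,b_1,\dots,b_N)$,
\[
\log|W(x+iy)|\sim-(-1)^{\lfloor d/2\rfloor}\,\gamma\,\frac{y^d}{d!}\times\begin{cases}\log y,&d\text{ even},\\ \pi/2,&d\text{ odd}.\end{cases}
\]
If $d\geq2$ and \eqref{sign} holds, then $\Re(\log W)''(x+iy)\to+\infty$, uniformly for bounded $x$.
\end{lemma}

\begin{proof}
By \eqref{asym} and \eqref{flip},
\[
\log W(w)=-\gamma\frac{(-w)^d}{d!}(\log w-H_d)+O(|w|^{d-1}\log|w|).
\]
Substitute $(-w)^d=(-iy)^d+O(y^{d-1})$ and $\log w=\log y+i\pi/2+O(1/y)$, and take real parts. The second derivative has an expansion of the same form with $d-2$ in place of $d$, which reverses the sign.
\end{proof}

\begin{lemma}\label{ridge}
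Let $\eta$ be a Barnes product with $D\geq0$ on $I\times\mathbb R$. Then every finite endpoint of $I$ is a pole, and $\Phi''>0$ on $I$. If $\rho_+=\infty$, then one of the following holds as $q\to\infty$ with $|\arg q|\leq3\pi/4$:
\begin{align}
\Phi''(q)&=c_3q+c_2\log q+c_1+O(1/q),&&c_2,c_3\geq0,\quad\liminf_{x\to+\infty}\Phi''(x)>0,\label{H1}\\
\Phi''(q)&=c_0\,q^{-p-2}\bigl(1+O(1/q)\bigr),&&c_0>0,\quad p\in\{-1,0,1,\dots\}.\label{H2}
\end{align}
When $\rho_+=\infty$, the product is atomic exactly if \eqref{H2} holds with $p\geq1$. In that case $\rho_-$ is finite, $\theta=0$, and
\begin{equation}\label{CP}
\Phi(q)=\kappa q+\phi+\int_0^\infty e^{-qt}k(t)\,\frac{dt}t,\qquad\Re(q)>\rho_-,
\end{equation}
for a kernel $k$ that is positive on some interval $(0,t_0]$.
\end{lemma}

\begin{proof}
If an endpoint were a zero, the ridge inequality would force $\eta$ to vanish on a vertical line. So finite endpoints are poles.

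Letting $y\to0$ gives $\Phi''\geq0$. Suppose that $\Phi''(x)=0$. By convexity, the first non-affine term of the Taylor series of $\Phi(x+z)$ is $cz^n$ with $c>0$ and $n\geq4$. On the ray $\arg z=\vartheta$, the inequality $D\geq0$ yields
\begin{equation}\label{cos}
\cos n\vartheta\leq\cos^n\vartheta,\qquad0<\vartheta<\pi/2.
\end{equation}
This is false for $\vartheta$ near $2\pi/n$. Hence $\Phi''>0$.

Now let $\rho_+=\infty$. Let $m_\omega$ be the order of the pole of $\eta$ at $\omega$, and put $k(t)=\sum_\omega m_\omega e^{\omega t}$. The zeros and poles of the factors with $\alpha_l>0$ accumulate only at $-\infty$, and those of the other factors only at $+\infty$. So the product of the factors with $\alpha_l<0$ has finitely many zeros and poles. Since $m_\omega=0$ for $\omega\geq0$, it follows that $k$ is a kernel. For large $n$, \eqref{Lder} gives
\[
\Phi^{(n)}(q)=(-1)^n(n-1)!\sum_\omega m_\omega(q-\omega)^{-n}=L[k]^{(n)}(q).
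\]
Thus $\Phi-L[k]$ is a real polynomial, and \eqref{asym} provides a full expansion of $\Phi$. This expansion has a non-affine term, since otherwise $k=0$ and $\Phi$ is affine.

Consider the largest non-affine term. By convexity its second derivative is positive at $+\infty$. A multiple of $q^n$ or $q^n\log q$ with $n\geq4$ again leads to \eqref{cos}. A positive multiple of $q^3\log q$ gives $\Re\Phi(iy)\to+\infty$, which contradicts $D(0,y)\geq0$. Hence $\Phi''(q)=c_3q+c_2\log q+c_1+O(1/q)$ with $c_3\geq0$. Then $\Re\Phi(iy)=-\frac12c_2y^2\log y+O(y^2)$, so $c_2\geq0$. If $(c_1,c_2,c_3)\neq0$ we obtain \eqref{H1}, and otherwise \eqref{H2}.

Comparison with \eqref{expansion} identifies the atomic case as $p\geq1$. There $k(t)\sim c_0t^p/(p+1)!$ as $t\to0$. In particular $k\neq0$, so $\rho_-$ is finite, and \eqref{CP} follows from \eqref{Lder}.
\end{proof}

\begin{lemma}\label{vdC}
Let $e^{\psi(y)}$ be a characteristic function, with $\psi$ smooth and $|\Im\psi''|\geq\delta>0$ on an interval $K$. Then $\int_K|e^{\psi(y)}|\,dy\leq C\delta^{-1/2}$, where $C$ is an absolute constant.
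\end{lemma}

\begin{proof}
If $\mu$ is the corresponding distribution, the integral equals $\int\mu(du)\int_Ke^{i(yu-\Im\psi(y))}dy$. The inner integral is at most $C\delta^{-1/2}$ in modulus by van der Corput's lemma \cite[Chapter VIII]{Stein}.
\end{proof}

\begin{lemma}[Main Lemma]\label{mainlemma}
Let $\eta$ satisfy (C1) and (C2). For $x\in I$ put
\[
\sigma=\sqrt{\Phi''(x)},\qquad\xi=1+|x|,\qquad r=\min\bigl(\xi,\operatorname{dist}(x,\partial I)\bigr).
\]
Then $r\sigma\asymp1$ on bounded subsets of $I$. If $\eta$ is not atomic, then $r\sigma\geq c$ on $I$. Moreover, for all $x\in I$,
\begin{align}
|\Phi'''(x+iy)|&\leq C\sigma^2/r\qquad\text{for }|y|\leq r,\label{third}\\
D(x,y)&\geq c\log(1+\sigma^2y^2).\label{global}
\end{align}
Here \eqref{global} holds for all $y$ if $\eta$ is not atomic. If $\eta$ is atomic, it holds for $|y|\leq Y\xi$, where $Y$ is arbitrary and $c$ depends on $Y$.
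\end{lemma}

\begin{proof}
We may take $y\geq0$. We will use the identity
\begin{equation}\label{Dint}
D(x,y)=\int_0^y(y-t)\,\Re\Phi''(x+it)\,dt.
\end{equation}

\emph{Bounded $x$ and $y\leq Y$.} On compact subsets of $I$ the claims follow from continuity, because $D/y^2$ is positive and equals $\sigma^2/2$ at $y=0$. Let $\rho$ be a finite endpoint, a pole of order $m$, and put $s=|x-\rho|$. Near the line $\Re(q)=\rho$, the function $\Phi$ is the sum of $-m\log(1-q/\rho)$ and a holomorphic function that is real on the real axis. For small $s$ this gives $\sigma^2\sim m/s^2$, the bound \eqref{third}, and
\[
D(x,y)=\tfrac m2\log(1+y^2/s^2)+O(y^2).
\]
By concavity, $\log(1+y^2/s^2)\geq(y/Y)^2\log(1+Y^2/s^2)$. So the error term is negligible for small $s$, and \eqref{global} follows.

\emph{Bounded $x$ and large $y$, with $\eta$ not atomic.} Condition (C2) gives $D\geq c\log y$, which suffices on compact subsets of $I$. Near a pole $\rho$ it remains to show that
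\begin{equation}\label{nearpole}
m\log(1/s)\leq D(x,y)+C\log y.
\end{equation}
By \eqref{expansion}, there is $n\geq1$ such that $|\Phi'(x+iy)|\leq y^n$ for bounded $x$ and large $y$. If $s\geq y^{-n}$, then \eqref{nearpole} is trivial. Otherwise let $x'\in I$ be at distance $y^{-n}$ from $\rho$. Then
\[
\Re\Phi(x+iy)\leq\Re\Phi(x'+iy)+1\leq\Phi(x')+1\leq C\log y,
\]
and \eqref{nearpole} follows from $\Phi(x)=m\log(1/s)+O(1)$.

\emph{Large $|x|$.} By the symmetry $q\mapsto-q$ we may assume that $\rho_+=\infty$ and $x\to+\infty$. Then $r\asymp x$. The bound \eqref{third} and the claim about $r\sigma$ follow from Lemma \ref{ridge} and differentiation.

In the case \eqref{H1} we have $\Re\Phi''(x+it)\geq\sigma^2-C/x\geq\sigma^2/2$, so $D\geq\sigma^2y^2/4$.

In the case \eqref{H2} put $w=y/x$, so that $\sigma^2y^2\asymp x^{-p}w^2$. If $p=-1$, then $\Re\Phi''(x+it)\geq cx/(x^2+t^2)$, and \eqref{Dint} gives
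\[
D\geq cx\int_0^w\arctan t\,dt\geq\tfrac c2\,x\log(1+w^2)\geq\tfrac c2\log(1+xw^2).
\]
If $p\geq0$, the leading non-affine term of $\Phi$ contributes $c_0x^{-p}\Delta_p(w)$ to $D$, where
\[
\Delta_0(w)=\tfrac12\log(1+w^2),\qquad\Delta_p(w)=\frac{1-\Re(1+iw)^{-p}}{p(p+1)}\quad(p\geq1).
\]
In both cases $\Delta_p(w)\geq c\min(1,w^2)$. The remainder of $\Phi$ is $O(q^{-p-1})$ and its second derivative is $O(q^{-p-3})$, so it contributes $O\bigl(x^{-p-1}\min(1,w^2)\bigr)$. Thus $D\geq\frac12c_0x^{-p}\Delta_p(w)$ for large $x$. This gives \eqref{global} for all $w$ if $p=0$, and for bounded $w$ if $p\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) For later use we assume only that $e^{vq^2/2}\eta_{M,N}$ is a Mellin transform for some $v\geq0$. If \eqref{sign} failed, Lemma \ref{vertical} would give $y^{-2}\log|\eta_{M,N}(iy)|\to+\infty$, which is impossible.

Suppose that $b_*>0$. Then $I=(-b_*,\infty)$, and $-b_*$ is a pole by Lemma \ref{ridge}, so $\gamma>0$. The leading term of $\Phi''$ is $-\gamma(-q)^{d-2}\log q/(d-2)!$. This is incompatible with both \eqref{H1} and \eqref{H2}. Hence $b_*<0$.

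By \eqref{sign} and Lemma \ref{vertical}, $y^{-2}\log|\eta_{M,N}(iy)|\to-\infty$. Fourier inversion therefore gives an entire density. The distribution is not infinitely divisible, because a L\'evy--Khinchine exponent is $O(y^2)$.

(ii) We split a double pole. Call $(a,b_1,\dots,b_N)$ a \emph{base point} if it satisfies \eqref{sign}, if $a_1=m\alpha$ and $a_2=n\alpha$ with coprime positive integers $m,n$, and if $\alpha,a_3,\dots,a_M,b_1,\dots,b_N$ are linearly independent over $\mathbb Q$. Base points are dense in the set defined by \eqref{sign}. Fix one, and put $w_0=-mn\alpha$.

The zeros and poles of $W$ come from the linear forms $-b_S-\sum_in_ia_i$. At the base point exactly two of these forms take the value $w_0$, namely $-na_1$ and $-ma_2$. Only finitely many forms take values in a given bounded set while the parameters vary near the base point. Hence there are $\varepsilon>0$ and a neighborhood $U$ of the base point on which these two forms stay within $\varepsilon$ of $w_0$ and all the others stay at distance more than $4\varepsilon$. Then
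\[
Z(w)=(w+na_1)(w+ma_2)\,W(w)
\]
is holomorphic and has no zeros in $|\Re(w)-w_0|\leq3\varepsilon$. Apply the maximum principle to $Z$ and $1/Z$ on the disc $|w-w_0|\leq3\varepsilon$, and use continuity and Lemma \ref{vertical} outside it. After shrinking $U$, we obtain
\[
\Bigl|\frac{Z(b_0+q)}{Z(b_0)}\Bigr|\leq Ce^{-|\Im q|},\qquad|b_0-w_0|\leq\varepsilon,\quad|\Re(q)|\leq\varepsilon,
\]
with $C$ independent of $b_0$ and of the point of $U$. Fourier inversion and a shift of the contour to $\Re(q)=\pm\varepsilon$ give a real function $g$ such that, with the same uniformity,
\[
\frac{Z(b_0+iy)}{Z(b_0)}=\int e^{iyu}g(u)\,du,\qquad\int g(u)\,du=1,\qquad|g(u)|\leq Ce^{-\varepsilon|u|}.
\]

Take a point of $U$ with $\delta=|na_1-ma_2|>0$, and let $b_0$ lie strictly between $-na_1$ and $-ma_2$. Let $\delta_-$ and $\delta_+$ be its distances to the left and the right one of these points. Then
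\[
\eta_{M,N}(q\,|\,a,b)=\frac{\delta_-\delta_+}{(\delta_-+q)(\delta_+-q)}\cdot\frac{Z(b_0+q)}{Z(b_0)}.
\]
The first factor is $\int e^{qu}\ell(u)\,du$ for the probability density $\ell(u)=\delta^{-1}\delta_-\delta_+\min(e^{\delta_-u},e^{-\delta_+u})$. Since $|\log\ell(u-t)-\log\ell(u)|\leq\delta|t|$, we have for $\delta\leq\varepsilon/2$ and all $u$,
\[
\Bigl|\frac{(\ell*g)(u)}{\ell(u)}-1\Bigr|\leq\int(e^{\delta|t|}-1)\,|g(t)|\,dt\leq C\delta.
\]
Shrink $U$ so that $\delta\leq\varepsilon/2$ and $C\delta<1$ on it. Then $\ell*g$ is a probability density with characteristic function $\eta_{M,N}(iy\,|\,a,b)$. The open set $U\setminus\{na_1=ma_2\}$ has the base point in its closure. The union of these sets over all base points is the required open dense set.

(iii) Take all $a_i=2$ and all $|b_j|=1$, with signs chosen to satisfy \eqref{sign}. With $z=e^{-t}$, the kernel in \eqref{flip} is $\pm(1-z)^N(1-z^2)^{-M}$. Its Taylor coefficients are non-zero and alternate in sign, so zeros and poles alternate. But by (i) and Lemma \ref{ridge}, existence requires $I$ to be bounded by two poles.
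\end{proof}

\begin{proof}[Proof of Corollary \ref{types}]
For $M\leq N+1$ and positive parameters, $\beta_{M,N}$ exists by the existence theorems of \cite{O13} and \cite{O16}. Together with Theorem \ref{main}, this gives (i) and (ii). In (iii), necessity follows from Lemma \ref{ridge} and Theorem \ref{main}(i). For sufficiency, \eqref{flip} reduces the claim to the positive parameters $(b_*,|b_1|,\dots,|b_N|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lognormal}]
Necessity follows from Lemma \ref{ridge} and the proof of Theorem \ref{main}(i). For sufficiency, write
\[
\eta_{M,N}(q)=e^{\Psi(q)}\prod_\rho(1-q/\rho)^{-m_\rho},\qquad\Psi(0)=0,
\]
where $\rho$ runs over the finite endpoints of $I$ and $m_\rho$ is the order of the pole. There is at least one such endpoint. The product equals $\int e^{qu}\ell(u)\,du$, where $\ell$ is a gamma density, a reflected gamma density, or the convolution of the two. If $\rho_+$ is finite, then $e^{\rho_+u}\ell(u)$ is non-decreasing, since this holds for the gamma factor and is preserved by convolution. Likewise $e^{\rho_-u}\ell(u)$ is non-increasing if $\rho_-$ is finite.

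Let $\hat I$ be the closed interval obtained from $I$ by moving each finite endpoint outward by a small $\varepsilon>0$. The function $\Psi$ is holomorphic on the strip over $\hat I$ and real on $\hat I$. On this strip $\Re\Psi''$ is bounded below, and $\Psi''$ is bounded for $|\Im q|\leq1$. Indeed, if $d\geq2$, then $\hat I$ is bounded and Lemma \ref{vertical} applies. If $d\leq1$, then $\Psi''=O(1/q)$ in the strip. This follows from \eqref{asym} when $\rho_-$ is finite, and when $\rho_-=-\infty$ the kernel in \eqref{flip} is a finite sum of exponentials, so that $\eta_{M,N}$ is rational.

Put $\Psi_v=\Psi+vq^2/2$. For large $v$ we have $\Re\Psi_v''\geq v/2$, and so $\Re\Psi_v(x+iy)\leq\Psi_v(x)-vy^2/4$. The real function
\[
g(u)=\frac1{2\pi}\int e^{\Psi_v(x+iy)-(x+iy)u}\,dy
\]
does not depend on $x\in\hat I$, and $|g(u)|\leq Ce^{\Psi_v(x)-xu}$. It suffices to prove that $\ell*g\geq0$.

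At $u=\Psi_v'(x)$, the substitution $y=t/\sqrt v$ and dominated convergence give
\begin{equation}\label{gsaddle}
g(u)=\bigl(1+o(1)\bigr)(2\pi v)^{-1/2}e^{\Psi_v(x)-xu}\qquad(v\to\infty),
\end{equation}
uniformly in $x\in\hat I$. So for large $v$ we have $g>0$ on $\Psi_v'(\hat I)$. This interval is unbounded on each side on which $I$ is unbounded.

Suppose that $\rho=\rho_+$ is finite, and put $u_0=\Psi_v'(\rho)$ and $u_1=\Psi_v'(\rho+\varepsilon)$. Using \eqref{gsaddle} for $\rho\leq x\leq\rho+v^{-1/2}$, we get
\[
\int_{u_0}^{u_1}e^{\rho u}g(u)\,du\geq c\,e^{\Psi_v(\rho)}.
\]
The upper bound on $|g|$ with $x=\rho+\varepsilon$ gives
\[
\int_{u_1}^\infty e^{\rho u}|g(u)|\,du\leq Ce^{\Psi_v(\rho+\varepsilon)-\varepsilon u_1}\leq Ce^{\Psi_v(\rho)-v\varepsilon^2/4}.
\]
For large $v$ the first integral exceeds the second. The function $u\mapsto e^{-\rho u}\ell(z-u)$ is non-negative and non-increasing. Hence $\int_{u_0}^\infty\ell(z-u)g(u)\,du\geq0$ for all $z$. If $\rho_-$ is finite, the same argument applies to the integral over $u\leq\Psi_v'(\rho_-)$. On the rest of the line $g$ is positive. Thus $\ell*g\geq0$.
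\end{proof}

\begin{proof}[Proof of Corollary \ref{scale}]
For $d=2$, \eqref{Lscale} and \eqref{flip} give
\[
\eta_{M,N}(\tau q\,|\,\tau a,\tau b)=\eta_{M,N}(q\,|\,a,b)\,\exp\bigl((\kappa q-\gamma q^2/2)\log\tau\bigr)
\]
for some real $\kappa$. Condition \eqref{sign} means $\gamma<0$, so increasing $\tau$ adds a lognormal factor. The criterion now follows from Theorem \ref{lognormal}. The set of admissible $\tau$ is closed in $(0,\infty)$ by L\'evy's continuity theorem. It excludes small $\tau$, for which the variance of the logarithm would be negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
\emph{Necessity.} Let $\lambda\in\Lambda$. For $x\in I$, the function $\exp\lambda\bigl(\Phi(x+iy)-\Phi(x)\bigr)$ of $y$ is the characteristic function of an exponentially tilted distribution $\mu_x$. So $D\geq0$. If $D(x,y)=0$ for some $y\neq0$, then $\mu_x$ is a lattice distribution and $D(x,\cdot)$ is periodic. By \eqref{expansion}, $D(x,\cdot)$ has a finite or infinite limit at infinity, so it vanishes identically. This contradicts $\Phi''(x)>0$ and proves (C1).

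If $\eta$ is atomic, averaging the characteristic function against $e^{-i\lambda\kappa y}$ over $[0,T]$, $T\to\infty$, gives
\[
\mu_x(\{\lambda\kappa\})=\exp\lambda\bigl(\kappa x+\phi+i\theta-\Phi(x)\bigr).
\]
This number must lie in $(0,1)$. Both (C2) and $\lambda\theta\in2\pi\mathbb Z$ follow.

Let $\eta$ be non-atomic. By compactness and the symmetry $q\mapsto-q$, it suffices to fix a finite $x_0\in[\rho_-,\rho_+)$ and to prove that $D(x_0+s,y)\geq c\log y$, uniformly for small $s>0$ and large $y$. By \eqref{expansion},
\[
\Phi(x_0+i\zeta)=F(\zeta)+iG(\zeta)+O(1/\zeta),\qquad|\arg\zeta|\leq\pi/4,
\]
where $F$ and $G$ are real linear combinations of $\zeta^j$ and $\zeta^j\log\zeta$ with $j\geq0$. The coefficient of $\log\zeta$ is the real number $A(x_0)$, so this term is absent from $G$.

Let $X$ be $F$, $G$, or a derivative of one of them. Uniformly in $0\leq s\leq1$, we have $\Re X(y-is)=(1+o(1))X(y)$. Applying this to $X'$ and integrating in $s$ gives $\Im X(y-is)=-(1+o(1))sX'(y)$. So at $q=x_0+s+iy$,
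\begin{align}
\Re\Phi&=(1+o(1))F(y)+(1+o(1))sG'(y)+O(y^{-1}),\label{E0}\\
\partial_y\Re\Phi&=(1+o(1))F'(y)+(1+o(1))sG''(y)+O(y^{-2}),\label{E1}\\
\partial_y^2\Im\Phi&=(1+o(1))G''(y)-(1+o(1))sF'''(y)+O(y^{-3}).\label{E2}
\end{align}
The functions $X$ and their ratios have finite or infinite limits at infinity. For each fixed small $s>0$, the left side of \eqref{E0} is bounded above. There are two cases.

Suppose that $F\to-\infty$, so that $F\leq-c\log y$. By \eqref{E0}, $G'/|F|$ cannot tend to $+\infty$, and hence $G'\leq C|F|$. Then $\Re\Phi\leq F/2$ for small $s$ and large $y$. Since $\Phi(x_0+s)$ is bounded below, the claim follows.

Suppose instead that $F$ is bounded below at infinity. Take $s=y^{-n}$ with $n$ large in \eqref{E0}, and use $\Re\Phi\leq\Phi(x_0+s)\leq C\log(1/s)$. We get $F\leq C\log y$. Thus $F=F_0+F_1\log y$ with $F_1\geq0$. If $G$ were affine, \eqref{E0} would force $F_1=0$, and $\eta$ would be atomic. So the leading term of $G$ is at least of order $y\log y$, and \eqref{E0} shows that its coefficient is negative. Hence $G''\leq-c/y$. Now \eqref{E1} and \eqref{E2} give, uniformly in $s$,
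\[
\partial_y\Re\Phi\leq C/y,\qquad\partial_y^2\Im\Phi\leq-c/y.
\]
With $x=x_0+s$, these inequalities and Lemma \ref{vdC} yield
\[
Te^{-\lambda D(x,2T)}\leq C\int_T^{2T}e^{-\lambda D(x,y)}\,dy\leq C\sqrt T.
\]
This completes the proof of (C2).

\medskip
\emph{Sufficiency.} Assume (C1) and (C2), and keep the notation of Lemma \ref{mainlemma}. For $x\in I$ put
\[
\varphi(y)=\exp\lambda\bigl(\Phi(x+iy)-\Phi(x)-iy\Phi'(x)\bigr).
\]
Let $y=t/(\sigma\sqrt\lambda)$. By \eqref{third}, the exponent is $-t^2/2+O\bigl(|t|^3/(r\sigma\sqrt\lambda)\bigr)$ for $|t|\leq r\sigma\sqrt\lambda$. In the range of \eqref{global}, we have $|\varphi|\leq(1+t^2/\lambda)^{-c\lambda}\leq(1+ct^2)^{-1}$ once $c\lambda\geq1$. By dominated convergence,
\begin{equation}\label{LLT}
\sigma\sqrt\lambda\int\varphi(y)\,dy\longrightarrow\sqrt{2\pi}
\end{equation}
along every sequence of pairs $(\lambda,x)$ with $\lambda\to\infty$ and $\lambda r^2\sigma^2\to\infty$. The integral is over $\mathbb R$ in the non-atomic case. In the atomic case it is over $|y|\leq Y\xi$, for any fixed $Y\geq1$.

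\emph{The non-atomic case.} For large $\lambda$, \eqref{global} shows that
\[
f_\lambda(u)=\frac1{2\pi}\int e^{\lambda\Phi(x+iy)-(x+iy)u}\,dy
\]
is a real continuous function that does not depend on $x\in I$. Since $1/\sigma\leq C\xi$, it satisfies
\begin{equation}\label{fbound}
|f_\lambda(u)|\leq C\xi\,e^{\lambda\Phi(x)-xu}.
\end{equation}
So $f_\lambda$ is integrable, with Fourier transform $e^{\lambda\Phi(iy)}$. As $r\sigma\geq c$, the limit \eqref{LLT} is uniform in $x$. Hence $f_\lambda>0$ on $\lambda\Phi'(I)$ for all large $\lambda$. If $u>\lambda\sup\Phi'$, then $\rho_+=\infty$, and letting $x\to\infty$ in \eqref{fbound} gives $f_\lambda(u)=0$. The case $u<\lambda\inf\Phi'$ is symmetric. Thus $f_\lambda\geq0$ and $\lambda\in\Lambda$.

\emph{The atomic case.} We may assume that $\kappa=0$. Let $\lambda\theta\in2\pi\mathbb Z$, and put
\[
V=\Phi(x)-\phi>0,\qquad R(x+iy)=\Phi(x+iy)-\phi-i\theta\operatorname{sgn}y.
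\]
Then $e^{\lambda\Phi}=e^{\lambda\phi}e^{\lambda R}$. For all $x\in I$ and $|y|\geq\xi$ we have
\begin{equation}\label{Rbounds}
R=\frac{e_1}{iy}+O\Bigl(\frac{V\xi^2}{y^2}\Bigr),\qquad|e_1|\leq CV\xi,\qquad r^2\sigma^2\leq CV,\qquad\sigma\xi\leq C\sqrt V\,e^V.
\end{equation}
For bounded $x$ these follow from \eqref{expansion}, from $V\geq c$, and from $\sigma\asymp1/s\leq Ce^V$ near a pole. For large $|x|$ they follow from Lemma \ref{ridge}, which gives $V\asymp x^2\sigma^2\asymp|x|^{-p}$ and $R=\text{const}\cdot q^{-p}(1+O(1/q))$.

For $u\neq0$, the improper integral
\[
f_\lambda(u)=\frac1{2\pi}\int\bigl(e^{\lambda\Phi(x+iy)}-e^{\lambda\phi}\bigr)e^{-(x+iy)u}\,dy
\]
converges, is real, and does not depend on $x$. By Plancherel's theorem $e^{xu}f_\lambda(u)\in L^2$ for every $x\in I$, so $f_\lambda\in L^1$. The signed measure $e^{\lambda\phi}\delta_0+f_\lambda(u)\,du$ has Fourier transform $e^{\lambda\Phi(iy)}$. We must show that $f_\lambda\geq0$ almost everywhere.

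By \eqref{Rbounds}, we can fix $Y\geq1$ so that $|R|\leq CV\xi/|y|\leq V/2$ for $|y|\geq Y\xi$. At $u=\lambda\Phi'(x)$,
\[
2\pi e^{xu-\lambda\Phi(x)}f_\lambda(u)=\int_{|y|\leq Y\xi}\varphi(y)\,dy+\mathcal E,
\]
where
\[
\mathcal E=e^{-\lambda V}\Bigl(\int_{|y|>Y\xi}(e^{\lambda R}-1)e^{-iyu}\,dy-\int_{|y|\leq Y\xi}e^{-iyu}\,dy\Bigr).
\]
On $|y|>Y\xi$ we have $|e^{\lambda R}-1-\lambda R|\leq\lambda^2|R|^2e^{\lambda V/2}$. The sine integrals $\int_{|y|>T}e^{-iyu}\,dy/y$ are bounded uniformly in $T$ and $u$. So \eqref{Rbounds} gives $|\mathcal E|\leq C\xi(1+\lambda V)^2e^{-\lambda V/2}$, and then, for $\lambda\geq4$,
\[
\sigma\sqrt\lambda\,|\mathcal E|\leq C(1+\lambda V)^{5/2}e^{-\lambda V/4}.
\]
Since $\lambda V\geq c\lambda r^2\sigma^2$, we conclude from \eqref{LLT} that $f_\lambda(\lambda\Phi'(x))>0$ whenever $\lambda$ and $\lambda r^2\sigma^2$ are large enough and $\Phi'(x)\neq0$.

If $I$ is bounded, then $r\sigma\geq c$ and $\Phi'(I)=\mathbb R$, and we are done. Otherwise we may assume that $\rho_+=\infty$, so that $\Phi'(I)=(-\infty,0)$. Exponentiating \eqref{CP} shows that, almost everywhere, $f_\lambda$ vanishes on $(0,\infty)$ and
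\[
f_\lambda(-t)=e^{\lambda\phi}\sum_{n\geq1}\frac{\lambda^n}{n!}\nu^{*n}(t),\qquad\nu(t)=\frac{k(t)}t,\quad t>0.
\]
This is non-negative for $t\leq t_0$. It remains to consider $u=\lambda\Phi'(x)<-t_0$. For bounded $x$ we have $\lambda r^2\sigma^2\geq c\lambda$. For large $x$ we have
\[
\lambda r^2\sigma^2\asymp\lambda x^{-p}\asymp x|u|\geq xt_0.
\]
Hence $\lambda r^2\sigma^2\to\infty$ as $\lambda\to\infty$, uniformly over such $u$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eventual}]
By Theorem \ref{powers} it suffices to derive (C2) from (C1). Under (C1), $|W(b_0+iy)|$ is bounded. Lemma \ref{vertical} then gives $\Re\Phi(x+iy)\leq-c\log y$ for large $y$, uniformly for bounded $x$. The convex function $\Phi$ is bounded below on bounded subsets of $I$, so (C2) follows.
\end{proof}

\section{Conclusions}

We determined all the types $(M,N)$ for which a Barnes beta distribution with real parameters exists. The bound $M\leq N+1$ is sharp for Mellin transforms that converge in a half-plane, and also for distributions with infinitely divisible logarithm. Without these requirements, the only restriction on the type comes from the sign condition \eqref{sign}. For every choice of real parameters we decided existence up to a lognormal factor, and for type $(N+2,N)$ up to a common scale. For arbitrary products of ratios of multiple gamma functions we decided existence up to a power and found all the large admissible powers.

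We have not computed the least admissible values of $v$, $\tau$ and $\lambda$. Our results therefore do not give a closed-form description of the existence region when no factor, rescaling or power is allowed. The results of \cite{KSW} suggest that such a description should not be expected in general, even for Euler's gamma function.

\end{document}
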